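# Markov width: sharp growth rates and a boundedness dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Markov width of the complete graph is $\mu(K_n)=n^{(1/2+o(1))n^2}$, and we prove the analogous sharp estimate for binary tables with all $t$-way marginals fixed. The same construction determines the exponential order of the largest facet coefficient of the cut polytope. We also show that Markov width can be exponential for planar graphs of treewidth three, and that deleting edges can raise it from constant to exponential. This disproves conjectures of Develin and Sullivant and of Sturmfels and Sullivant. Finally, for variables with a fixed number $d\ge18$ of states, a subgraph-closed class has bounded Markov width if and only if its cycles have bounded length.

## 1. Introduction

A Markov basis is a set of moves that connects any two contingency tables with the same marginals [7]. The *Markov width* of a model is the least $D$ such that the moves of degree at most $D$ form a Markov basis. Equivalently, it is the largest degree of a minimal generator of the toric ideal of the model.

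For a graph $G$, let $\mu_d(G)$ be the Markov width of the model with a $d$-state variable at each vertex and with all vertex and edge marginals fixed. Put $\mu(G)=\mu_2(G)$. Let $K_n^{(t)}$ be the model on $n$ binary variables with all $t$-way marginals fixed, so that $K_n^{(2)}=K_n$.

### Previous results

Develin and Sullivant [6] proved $\mu(K_n)\ge 2n-2$ and suspected exponential growth. Král', Norine and Pangrác [16] proved $\mu(K_n)\ge n^{2-\varepsilon}$, which is the best explicitly stated bound that I know. A bound $\exp(n^c)$ for some $c>0$ can be extracted from the universality theorem of De Loera and Onn for three-way tables [5], by coding the three variables in unary.

For sparse graphs, the main theorem of [16] says that $\mu(G)\le4$ if and only if $G$ has no $K_4$ minor, that is, has treewidth at most two. Markov width is also bounded for $K_{3,N}$ [18]. More generally, it is bounded for Markov random fields obtained by gluing copies of fixed graphs along one common subgraph [11]. Several conjectures predict much more:

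* $\mu$ is bounded on planar graphs [6, Conjecture 2.4].
* $\mu(G)$ is a function of the treewidth of $G$ [6, Conjecture 2.5].
* For each $k$, the graphs whose cut ideals are generated in degree at most $k$ form a minor-closed class. Equivalently, deleting an edge never raises the generating degree [22, Conjectures 3.1 and 3.4].
* For arbitrary numbers of states, the Markov width of a cycle reduces to that of triangles [13, Conjecture 5.18].

### New results

**Theorem 1.** For every fixed $t\ge2$,
$$\log\mu\big(K_n^{(t)}\big)=\frac{n^t\log n}{2(t-1)!}+O(n^t\log\log n).$$
In particular, $\mu(K_n)=n^{(1/2+o(1))n^2}$.

**Theorem 2.** Write each facet inequality of the cut polytope of $K_n$ with coprime integer coefficients. The largest absolute value of a coefficient is $n^{(1/2+o(1))n^2}$.

Thus the cut polytope attains, to first order in the exponent, the maximum possible for any $0/1$-polytope of its dimension (see [1, 23]).

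**Theorem 3.**

(a) For every $m\ge1$ there are planar graphs $G_m\subset G_m^+$ of treewidth at most three, on the same $5m+2$ vertices, such that
$$\mu(G_m)\ge2^m\qquad\text{and}\qquad\mu(G_m^+)=\mu(G_1^+).$$

(b) For fixed $d$ and $k$, every $n$-vertex graph of treewidth at most $k$ has $\mu_d(G)\le2^{O(n)}$.

So the largest Markov width of an $n$-vertex graph of treewidth at most $k$ is $4$ for $k=2$, by [16], and is $2^{\Theta(n)}$ for every fixed $k\ge3$. Part (a) disproves the first three conjectures above.

**Theorem 4.**

(a) For $d\ge18$ and $n\ge7$, the $n$-cycle satisfies $\mu_d(C_n)\ge F_{n-5}$, where $F_j$ is the $j$th Fibonacci number.

(b) For all $d$ and $\ell$, the width $\mu_d$ is bounded on graphs with no cycle longer than $\ell$.

Consequently, for fixed $d\ge18$, a class of graphs closed under subgraphs has bounded $\mu_d$ if and only if the lengths of its cycles are bounded.

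Part (a) disproves the fourth conjecture.

### Related ideas

Theorem 1 is in the spirit of the large-weight threshold gates of Håstad [14] and the anti-Hadamard matrices of Alon and Vũ [1]. Weights $n^{\Omega(n^t)}$ are known for polynomial threshold functions of degree $t$ [3, 17]. Such constructions give large integer relations, but a Markov basis need not contain a given large relation. We must place the relation on a face of the marginal polytope, and the sharp constant requires doing so with only $o(n)$ auxiliary variables.

The proof of Theorem 4(a) encodes equations by line sums of a three-way array, as in [5]. The upper bounds use Graver bases.

## 2. Preliminaries

A *cell* is an assignment of states to all variables. A *table* is a nonnegative integer function on the cells. The *model space* $\mathcal L$ is the real span of the functions on cells that depend only on the variables of one fixed marginal. For $K_n^{(t)}$ it consists of the polynomials of degree at most $t$ on $\{0,1\}^n$.

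Write $\langle f,u\rangle=\sum_\omega f(\omega)u(\omega)$. A *move* is an integer function $u=u^+-u^-$ orthogonal to $\mathcal L$. Its *degree* is $\|u^+\|_1=\|u^-\|_1$. A set of moves is a *Markov basis* if any two tables that differ by a move are joined by a sequence of tables whose consecutive differences lie in the set, up to sign.

A *face* is the zero set of a nonnegative function in $\mathcal L$. Suppose that $f_0$ defines a face $X$ and that $f\in\mathcal L$ is nonnegative on $X$. Then $\{\omega\in X:f(\omega)=0\}$ is again a face, defined by $Mf_0+f$ for large $M$.

All our lower bounds use the following lemma.

**Lemma 5.** Let $X$ be a face, $\alpha$ and $\beta$ functions from cells to $\{0,1\}$, and $R$ an integer. Suppose that $\langle\beta,u\rangle=R\langle\alpha,u\rangle$ for every move $u$ supported on $X$, and that $\langle\alpha,u\rangle\ne0$ for one such move. Then the Markov width is at least $|R|$.

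*Proof.* Take such a move $u$, and join $u^-$ to $u^+$ using a Markov basis. The function defining $X$ pairs to zero with every table on the way, so all these tables are supported on $X$. Some step $w$ has $\langle\alpha,w\rangle\ne0$. Its degree is at least $|\langle\beta,w\rangle|\ge|R|$. ∎

We use four known results.

**(K1) Graver bases** [21, Chapter 4]. Every integer vector in the kernel of an integer matrix $A$ is a sum of elements of its Graver basis, with no cancellation in any coordinate. Suppose that $A$ has $N$ columns, rank $r$, and all minors at most $D$ in absolute value. Then every Graver element has $\ell_1$-norm at most $N(r+1)D$.

**(K2) Decomposable models** [9]. Fix a tree decomposition of the variables. Any tables on the bags that agree on the intersections of adjacent bags are the marginals of a table. Two tables with the same marginals on all bags are connected by moves of degree two that preserve these marginals.

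**(K3) Reducible models** [10, 15]. If $G$ is the union of induced subgraphs $G'$ and $G''$ whose intersection is empty, a vertex or an edge, then $\mu_d(G)=\max\{2,\mu_d(G'),\mu_d(G'')\}$.

**(K4) Primal treedepth** ([2, 12]; see [4, Theorem 2.5]). Form a graph on the columns of $A$ by joining two columns if some row is nonzero in both. The $\ell_\infty$-norms of the Graver elements of $A$ are bounded by a function of the treedepth of this graph and the largest absolute entry of $A$.

## 3. Planar graphs of treewidth three

*Proof of Theorem 3(a).* The vertices of $G_m$ are $z,p_0,\dots,p_m$ and $a_i,b_i,x_i,y_i$ for $1\le i\le m$. For each $i$, include the three triangles
$$p_{i-1}a_ix_i,\qquad p_{i-1}b_iy_i,\qquad a_ib_ip_i$$
and the edges $zx_i$ and $zy_i$. Obtain $G_m^+$ by adding the edges $zp_0,\dots,zp_m$.

Each block of $G_m^+-z$ is a triangle $p_{i-1}a_ib_i$ with one further triangle on each side. Hence $G_m^+-z$ is outerplanar, and $G_m^+$ is planar of treewidth at most three. Moreover, $G_m^+$ consists of $m$ copies of $G_1^+$ glued along the edges $zp_i$. By (K3), $\mu(G_m^+)=\mu(G_1^+)$.

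Now regard each vertex of $G_m$ as a $0/1$ variable, and consider the equations
$$x_i=p_{i-1}+a_i,\qquad y_i=p_{i-1}+b_i,\qquad p_i=a_i+b_i\qquad(1\le i\le m).\tag{1}$$
Each equation involves the vertices of a triangle, so the square of the difference of its sides lies in $\mathcal L$. Thus (1) defines a face $X=Y\times\{0,1\}$, where the last coordinate is $z$.

Let $u$ be a move supported on $X$, and put $\delta(v)=\langle zv,u\rangle$. Since $zx_i$ and $zy_i$ are edges, $\delta(x_i)=\delta(y_i)=0$. By (1), $\delta(a_i)=\delta(b_i)=-\delta(p_{i-1})$, and so $\delta(p_i)=-2\delta(p_{i-1})$. Therefore
$$\langle zp_m,u\rangle=(-2)^m\langle zp_0,u\rangle.$$

It remains to find such a move with $\langle zp_0,u\rangle\ne0$. The projection of $Y$ to the coordinates $p_0,a_1,b_1,\dots,a_m,b_m$ contains zero and all unit vectors. So these coordinates and the constant $1$ are linearly independent on $Y$. Choose $\nu:Y\to\mathbb Q$ with
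$$\langle1,\nu\rangle=0,\qquad\langle p_0,\nu\rangle=1,\qquad\langle a_i,\nu\rangle=\langle b_i,\nu\rangle=-(-2)^{i-1}.$$
By (1), $\langle x_i,\nu\rangle=\langle y_i,\nu\rangle=0$.

Put $u(\cdot,1)=\nu$ and $u(\cdot,0)=-\nu$. Then $u$ is orthogonal to $z$, $zx_i$, $zy_i$ and every function independent of $z$. A positive multiple of $u$ is the required move, and Lemma 5 gives $\mu(G_m)\ge2^m$. ∎

**Cut ideals.** Let $\widehat G$ be $G$ with a universal vertex added. If $G$ has no isolated vertices, the cut ideal of $\widehat G$ is the toric ideal of the binary model of $G$ [22, Theorem 4.1]. So the cut ideals of the graphs $\widehat{G_m^+}$ are generated in bounded degree, while those of their subgraphs $\widehat{G_m}$ need generators of degree at least $2^m$. This disproves Conjectures 3.1 and 3.4 of [22].

**Grids.** Vertex deletion and edge contraction do not increase $\mu$ [6]. Every planar graph on $n$ vertices is a minor of a square grid of side $O(n)$ [19]. Every minor of a grid can be obtained from the grid of twice the side by these two operations alone. Hence the $k\times k$ grid has Markov width $2^{\Omega(k)}$ (compare [6, Problem 2.6]).

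## 4. Complete graphs

Fix $t\ge2$. Implied constants in this section depend only on $t$. We write $\mathbf 1_S$ for the indicator vector of a set $S$, and $x^A=\prod_{c\in A}x_c$.

### 4.1. The upper bound

The moves of $K_n^{(t)}$ form the integer kernel of a $0/1$ matrix with $2^n$ columns and $r=\sum_{j\le t}\binom nj$ rows. By Hadamard's inequality its minors are at most $r^{r/2}$. The Graver basis is a Markov basis, so (K1) gives
$$\log\mu\big(K_n^{(t)}\big)\le\log\big(2^n(r+1)r^{r/2}\big)=\frac{n^t\log n}{2(t-1)!}+O(n^t).$$

### 4.2. Placing a relation on a face

Let $\Lambda$ be a finite set of coordinates. A *box* is a tuple $U=(U_1,\dots,U_t)$ of pairwise disjoint subsets of $\Lambda$. Its *corners* are the vectors $\sum_{i\in I}\mathbf 1_{U_i}$ for $I\subseteq[t]$. The *top corner* is the one with $I=[t]$. Put
$$\pi_U=\prod_{i=1}^t\ \sum_{c\in U_i}x_c.$$

A *pattern* consists of:

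* pairwise disjoint sets $\Lambda_1,\dots,\Lambda_t\subseteq\Lambda$;
* nonempty families $\mathcal P_i$ and $\mathcal Q_i$ of subsets of $\Lambda_i$, for each $i$;
* a nonempty set $\mathcal E\subseteq\mathcal Q_1\times\dots\times\mathcal Q_t$.

Its boxes are all tuples $(P_1\cap Q_1,\dots,P_t\cap Q_t)$ with $P_i\in\mathcal P_i$ and $(Q_1,\dots,Q_t)\in\mathcal E$. Its *cost* is $\sum_i(|\mathcal P_i|+|\mathcal Q_i|)$. A single box is a pattern of cost $2t$, but in general a pattern has far more boxes than its cost.

**Lemma 6.** Let $\mathcal B$ be the set of boxes of some patterns of total cost $s$. Let $A,A'$ be $t$-subsets of $\Lambda$, and let $R\ge2$ be an integer. Suppose that:

(a) $x^{A'}-Rx^A$ lies in the rational span of $\{\pi_U:U\in\mathcal B\}$;

(b) some homogeneous multilinear polynomial $F$ of degree $t$ vanishes at all corners of all boxes in $\mathcal B$, and has $F(\mathbf 1_A)=1$ and $F(\mathbf 1_{A'})=R$.

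Let $n\ge|\Lambda|+s+4t$. Then $K_n^{(t)}$ has a face $X$ and cells $v,v'\in X$ with the following properties.

1. Some function in $\mathcal L$ equals $1$ at $v$, equals $R$ at $v'$, and vanishes on the rest of $X$.
2. Some move $u$ supported on $X$ has $u(v')\ne0$.

In particular, $\mu(K_n^{(t)})\ge R$.

*Proof.* Add two *terminal* patterns, each a single box. The first consists of the singletons of $A$ and the second of the singletons of $A'$.

Use a *data variable* $x_c$ for each $c\in\Lambda$. Use a *selector variable* for each member of each family $\mathcal P_i$ or $\mathcal Q_i$ of each pattern. Set any remaining variables to zero. A selector is *on* if it equals $1$. Impose two conditions:

* No two selectors from different patterns, or from the same family, are both on.
* The sets from $\mathcal Q_1,\dots,\mathcal Q_t$ whose selectors are on extend to a member of $\mathcal E$.

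These conditions say that certain monomials of degree at most $t$ vanish, so they define a face.

Let $\xi_c$ be the sum of the $\mathcal P$-selectors whose sets contain $c$, and let $\eta_c$ be the corresponding sum of $\mathcal Q$-selectors. On our face both lie in $\{0,1\}$. There the quadratic
$$\xi_c\eta_c-2x_c\xi_c-2x_c\eta_c+3x_c$$
is nonnegative, and it vanishes exactly when $x_c=\xi_c\eta_c$. (This is Rosenberg's penalty function [20].) Imposing $x_c=\xi_c\eta_c$ for all $c$ therefore gives a smaller face $X$.

The data part of each cell in $X$ is zero or is a corner of a box of the pattern that has selectors on. Let $v$ and $v'$ be the cells in which all selectors of the first, respectively second, terminal pattern are on. The other corners of the terminal boxes have fewer than $t$ ones. Hence $F$ has property 1.

For property 2, fix a box $U$ and $2t$ selectors that produce it. For $\epsilon\in\{0,1\}^{2t}$, let $\omega(\epsilon)\in X$ be the cell in which these selectors take the values $\epsilon$ and all other selectors are off. Put
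$$u_U=\sum_\epsilon(-1)^{|\epsilon|}e_{\omega(\epsilon)}.$$

Let $m$ be a squarefree monomial of degree at most $t$ in all $n$ variables. As a function of $\epsilon$, the value $m(\omega(\epsilon))$ is zero or a product of coordinates of $\epsilon$. Each selector in $m$ contributes one coordinate. Each $x_c$ with $c\in U_i$ contributes the two coordinates with index $i$. The alternating sum is $1$ if all $2t$ coordinates occur, and is $0$ otherwise. They all occur exactly when $m=x_{c_1}\cdots x_{c_t}$ with $c_i\in U_i$. Thus $\langle m,u_U\rangle$ is the coefficient of $m$ in $\pi_U$.

The terminal boxes have $\pi_U=x^A$ and $\pi_U=x^{A'}$. After clearing denominators, (a) therefore gives an integer combination $u$ of the vectors $u_U$ that is a move and uses the second terminal box. Only that box involves $v'$, so $u(v')\ne0$.

By property 1, every move $w$ supported on $X$ has $w(v)=-Rw(v')$. Lemma 5 gives the last assertion. ∎

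### 4.3. A local construction

Let $h\ge3$ be an integer. By Bertrand's postulate, choose $2t-2$ distinct primes $p_i^+,p_i^-$ ($2\le i\le t$) between $h$ and $4^th$. Let $H$ be their product. Let $q\ge4h^2$ be a multiple of $H$, and put $B=\lfloor\sqrt q/h\rfloor$.

The first lemma expresses multiplication by $B$ using $0/1$ vectors, modulo a small subspace.

**Lemma 7.** There are a set $\Omega=\mathbb Z_q\sqcup\Pi$ with $|\Pi|\le2q/h$ and subsets $T_z\subseteq\Omega$, for $z\in\Pi$, with the following properties.

* The vectors $e_a$ ($a\in\mathbb Z_q$) and $\mathbf 1_{T_z}$ ($z\in\Pi$) form a basis of $\mathbb Q^\Omega$.
* For distinct $a,b\in\mathbb Z_q$, some set $S(a,b)\subseteq\Omega$ satisfies $\mathbf 1_{S(a,b)}\equiv-Be_a\pm e_b$ modulo the span of the $\mathbf 1_{T_z}$.

*Proof.* Choose a prime $p$ with $\sqrt q\le p\le2\sqrt q$, and let $\Pi=\{1,\dots,B\}\times\mathbb F_p$. Let $\ell_a\subseteq\Pi$, for $a\in\mathbb Z_q$, be the graphs of $q$ distinct affine functions over $\mathbb F_p$. Each $\ell_a$ has $B$ points, and any two share at most one point. Put
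$$T_z=\{z\}\cup\{a:z\in\ell_a\},\qquad J_a=\{a'\ne a:\ell_{a'}\cap\ell_a\ne\emptyset\}.$$
The basis property holds because $T_z\cap\Pi=\{z\}$. Moreover,
$$\sum_{z\in\ell_a}\mathbf 1_{T_z}=\mathbf 1_{\ell_a}+\mathbf 1_{J_a}+Be_a.$$
So we may take $S(a,b)=\ell_a\cup(J_a\mathbin\triangle\{b\})$. ∎

We will multiply by $B$ in all $t$ tensor factors at once. This creates mixed terms, and the next lemma confines them to a small set.

Call $a\in\mathbb Z_q^t$ *good* if, for every $i\ge2$, neither $p_i^+$ nor $p_i^-$ divides $a_i-a_1$. Otherwise call it *bad*.

**Lemma 8.** There are a set $\Theta\subseteq\mathbb Z_q\setminus\{0\}$ with $|\Theta|\le3H$ and an ordering of all good tuples in which each consecutive pair $a,b$ is of one of two kinds.

* *Short step:* $b-a=\theta e_i$ for some $i$ and some $\theta\in\Theta$.
* *Long step:* $b-a=(\theta,\dots,\theta)$ for some $\theta\in\Theta$, and $a+\theta\mathbf 1_I$ is bad whenever $\emptyset\ne I\subsetneq[t]$.

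The number of long steps is $M=(1-O(1/h))q^t$.

*Proof.* Let $D_i$ be the set of integers in $[0,q)$ divisible by neither $p_i^+$ nor $p_i^-$. Then $|D_i|\ge(1-2/h)q$, and consecutive members of $D_i$ differ by at most $H$. The good tuples split into *diagonals* of size $q$, indexed by the differences
$$(\delta_2,\dots,\delta_t)=(a_2-a_1,\dots,a_t-a_1)\in D_2\times\dots\times D_t.$$

For each unit modulo $H$, fix one lift to a unit modulo $q$. Given a diagonal, the Chinese remainder theorem provides one of these lifts $\theta$ with
$$\theta\equiv-\delta_i\pmod{p_i^+},\qquad\theta\equiv\delta_i\pmod{p_i^-}\qquad(2\le i\le t).$$
From any tuple on the diagonal, adding $(\theta,\dots,\theta)$ a total of $q-1$ times traverses the whole diagonal.

These steps are long. Indeed, if $\emptyset\ne I\subsetneq[t]$, then for some $i\ge2$ the set $I$ contains exactly one of $1$ and $i$. The $i$th difference of $a+\theta\mathbf 1_I$ is then $\delta_i\pm\theta$, which is divisible by $p_i^\pm$.

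List $D_2\times\dots\times D_t$ in snake order, so that each step moves one coordinate to an adjacent member of its set. Traverse the diagonals in this order. At the end of each diagonal, changing one $a_i$ by at most $H$ leads to the next diagonal. Let $\Theta$ consist of these changes and the fixed lifts. Finally, $M=(q-1)\prod_i|D_i|$. ∎

For $a\in\mathbb Z_q^t$, write $e_a=e_{a_1}\otimes\dots\otimes e_{a_t}$. Let $\alpha$ and $\alpha'$ be the first and last good tuples in the ordering.

**Lemma 9.** There is a set $\mathcal E_0$ of $t$-tuples of subsets of $\Omega$, involving only $O(qH)$ distinct subsets, with the following property. The quotient of $(\mathbb Q^\Omega)^{\otimes t}$ by the tensors $\mathbf 1_{S_1}\otimes\dots\otimes\mathbf 1_{S_t}$, for $(S_1,\dots,S_t)\in\mathcal E_0$, is one-dimensional and spanned by $e_\alpha$. In it,
$$e_{\alpha'}\equiv R_0e_\alpha,\qquad\text{where }R_0=\pm B^{tM}.$$

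*Proof.* Let $\mathcal E_0$ consist of:

1. all tuples whose entries are sets $T_z$ or singletons of $\mathbb Z_q$, except $(\{a_1\},\dots,\{a_t\})$ for good $a$;
2. the tuple $(\{a_1,b_1\},\dots,\{a_t,b_t\})$ for each short step $a,b$;
3. the tuple $(S(a_1,b_1),\dots,S(a_t,b_t))$ for each long step $a,b$.

At most $|\Omega|+2q|\Theta|=O(qH)$ subsets occur.

The quotient by the tensors of type 1 has the good $e_a$ as a basis. In this quotient, a tensor of type 2 equals $e_a+e_b$. A tensor of type 3 equals
$$\bigotimes_{i=1}^t(-Be_{a_i}\pm e_{b_i})\equiv(-B)^te_a\pm e_b,$$
because all mixed terms are bad. So each step expresses the next basis vector as $-1$ or $\pm B^t$ times the previous one, and there are no other relations. ∎

Let $f$ be the $t$-linear form on $\mathbb Q^\Omega$ given by this quotient, normalized by $f(e_\alpha)=1$. It vanishes on $\mathcal E_0$, and $f(e_{\alpha'})=R_0$.

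### 4.4. Assembly

One copy of the local construction needs more selectors than data variables. We therefore use many copies that share their selectors.

Put $g=h^tH$. Take $hg$ copies of $\Omega$, forming the set $[h]\times[g]\times\Omega$. A *block* is a tuple of $t$ copies, with indices $(s_1,k_1),\dots,(s_t,k_t)$ such that $s_1<\dots<s_t$. Number the blocks $1,\dots,N$, where
$$N=\binom ht g^t.$$
In block $j$, let $f_j(x)$ be the form $f$ applied to the variables of its $t$ copies. Let $A_j$ and $A_j'$ be the $t$-sets of coordinates in this block that correspond to $\alpha$ and $\alpha'$.

Choose $\kappa\in\{t+1,t+2\}$ so that $(-1)^{t+\kappa}R_0=|R_0|$. For each $j<N$, form a *bridge*. This is a list consisting of the elements of $A'_j$, then $\kappa$ new coordinates, then the elements of $A_{j+1}$. Its *windows* of $t$ consecutive terms are
$$W_{j,0}=A_j',\quad W_{j,1},\quad\dots,\quad W_{j,t+\kappa}=A_{j+1}.$$
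All windows except the first and last are called *inner*. Let $\Lambda$ consist of $[h]\times[g]\times\Omega$ and all the new coordinates.

Let $\mathcal B$ consist of two kinds of boxes:

* *Block boxes:* a copy of $\mathcal E_0$ in each block.
* *Bridge boxes:* for consecutive windows $W,W'$, the box formed by the $t-1$ singletons of $W\cap W'$ and the pair $W\mathbin\triangle W'$. Its polynomial is $x^W+x^{W'}$.

We check the hypotheses of Lemma 6 with $A=A_1$, $A'=A_N$ and $R=|R_0|^{N-1}$.

**Hypothesis (a).** Work modulo the polynomials $\pi_U$. Lemma 9 gives $x^{A_j'}\equiv R_0x^{A_j}$. The bridge gives $x^{A_{j+1}}\equiv(-1)^{t+\kappa}x^{A'_j}$. Hence $x^{A_N}\equiv Rx^{A_1}$.

**Hypothesis (b).** Put
$$F=\sum_{j=1}^N|R_0|^{j-1}f_j+\sum_{j=1}^{N-1}|R_0|^{j-1}R_0\sum_{k=1}^{t+\kappa-1}(-1)^kx^{W_{j,k}}.$$
Different blocks contribute different monomials, and every inner window contains a new coordinate. So the coefficients of $x^{A_j}$ and $x^{A_j'}$ are $|R_0|^{j-1}$ and $|R_0|^{j-1}R_0$. It follows that $F(\mathbf 1_{A_1})=1$ and $F(\mathbf 1_{A_N})=R$. By the choice of $\kappa$, any two consecutive windows of a bridge have opposite coefficients.

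At a corner of a box in block $j$, only $f_j$ can contribute to $F$. It vanishes at the top corner by the definition of $f$, and at the other corners by multilinearity.

Now take the bridge box of consecutive windows $W,W'$. We claim that $x^W$ and $x^{W'}$ are the only monomials of $F$ supported in $W\cup W'$.

A block monomial uses $t$ coordinates that are not new. The set $W\cup W'$ contains $t$ such coordinates only when they form the first or last window of the bridge, and that window is then $W$ or $W'$.

An inner window $W''\subseteq W\cup W'$ contains a new coordinate, so it belongs to the same bridge. If all its coordinates are new, it is $W$ or $W'$, since new coordinates occur only once in the list. If it uses one of the first $t$ positions, it contains the first new coordinate. Since $\kappa\ge t+1$, both $W''$ and $W\cup W'$ then lie in the first $t+\kappa$ positions. The terms in these positions are distinct, so again $W''$ is $W$ or $W'$. The other end is symmetric, and the claim follows.

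The two monomials cancel at the top corner, and both vanish at every other corner. This proves (b).

**The number of variables.** For fixed $s_1<\dots<s_t$, the boxes of all $g^t$ corresponding blocks form a single pattern. Take
$$\Lambda_i=\{s_i\}\times[g]\times\Omega,\qquad\mathcal P_i=\{\{s_i\}\times\{k\}\times\Omega:k\in[g]\}.$$
Let $\mathcal Q_i$ consist of the sets $\{s_i\}\times[g]\times S$ with $S$ occurring in $\mathcal E_0$, and let $\mathcal E$ correspond to $\mathcal E_0$. This pattern costs $O(g+qH)$. Treat each of the $O(N)$ bridge boxes as its own pattern.

If $q\ge N$, the total cost is
$$s=O(h^tg+h^tqH+N)=O(gq).$$
Also $|\Lambda|\le hg(q+2q/h)+O(N)$. So there is a constant $C=C(t)$ such that
$$|\Lambda|+s+4t\le(h+C)gq\qquad\text{whenever }q\ge N.$$

*Proof of Theorem 1.* Let $n$ be large and put $h=\lceil\log n\rceil$. Then $H$, $g$ and $N$ are at most $(\log n)^{O(1)}$. Let $q$ be the largest multiple of $H$ with $(h+C)gq\le n$. Then $q\ge\max\{N,4h^2\}$, and
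$$hgq=(1-O(1/h))\,n,\qquad\log B=\tfrac12\log n-O(\log\log n).$$
Furthermore,
$$(N-1)M=(1-O(1/h))\frac{(hgq)^t}{t!}=(1-O(1/h))\frac{n^t}{t!}.$$
Lemma 6 gives $\mu(K_n^{(t)})\ge R$, where
$$\log R=t(N-1)M\log B=\frac{n^t\log n}{2(t-1)!}-O(n^t\log\log n).$$
This matches the bound of Section 4.1. ∎

*Proof of Theorem 2.* Take $t=2$. The cut polytope of $K_{n+1}$ is the convex hull of the vectors with coordinates $x_i$ and $x_i+x_j-2x_ix_j$, for $x\in\{0,1\}^n$. These $0/1$-valued functions and the constant $1$ form a basis of $\mathcal L$, of size $r=\binom{n+1}2+1$. So our faces are the vertex sets of the faces of this polytope. Cramer's rule and Hadamard's inequality bound the facet coefficients by $r^{r/2}=n^{(1/2+o(1))n^2}$.

For the lower bound, take $X,v,v',u$ from Lemma 6, with $R$ as above. By property 1, $X\setminus\{v,v'\}$ is a face. Some facet contains this face and does not contain $v$. Let $\sigma\ge0$ be an inequality for that facet with integer coefficients. Since $u(v)=-Ru(v')$,
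$$0=\langle\sigma,u\rangle=u(v')\big(\sigma(v')-R\sigma(v)\big).$$
Hence $\sigma(v')=R\sigma(v)\ge R$. As $\sigma$ vanishes at another $0/1$ point, one of its nonconstant coefficients has absolute value at least $R/r=n^{(1/2+o(1))n^2}$. ∎

## 5. Long cycles

*Proof of Theorem 4(a).* Put $m=n-5$. We first express the Fibonacci recurrence by four circulations, and then encode these on a face of the cycle model.

**Circulations.** Take vertices $v_i,v_i'$ for $1\le i\le m+2$. Let $\Gamma$ be the union of the hexagons
$$Z_j=(v_j',\,v_j,\,v_{j+1},\,v_{j+1}',\,v_{j+2},\,v_{j+2}'),\qquad1\le j\le m.$$
We also regard $Z_j$ as a unit circulation in the listed direction. For $c\in\{0,1,2\}$, let $E_c$ be the edge set of the hexagons $Z_j$ with $j\equiv c\pmod3$. These hexagons are vertex-disjoint. Let $E_3$ consist of all edges of $\Gamma$ except $v_iv_i'$ for $2\le i\le m$.

Suppose that $\phi_c$ is a circulation supported on $E_c$ for each $c$, and that $\phi_0+\phi_1+\phi_2+\phi_3=0$. For $c\le2$ we can write $\phi_c=\sum_{j\equiv c}\lambda_jZ_j$. Put $\lambda_0=0$. The edge $v_iv_i'$ gives
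$$\lambda_i=\lambda_{i-1}+\lambda_{i-2}\qquad(2\le i\le m).$$
Thus $\lambda_m=F_m\lambda_1$. Conversely, the choice $\lambda_j=F_j$ and $\phi_3=-\sum_j\lambda_jZ_j$ gives four such circulations.

**Encoding.** Put $\tau(v_i)=\tau(v_i')=i$. For an edge $e=vw$ of $\Gamma$, put $\tau(e)=1+\max\{\tau(v),\tau(w)\}$. Number the vertices of $C_n$ as positions $0,\dots,m+4$. For each triple $(c,v,e)$ with $v\in e\in E_c$, define a cyclic word $\omega(c,v,e)$ whose symbol at position $k$ is
$$\begin{cases}c^{\rm in}&\text{if }k<\tau(v),\\ v&\text{if }\tau(v)\le k<\tau(e),\\ e&\text{if }k=\tau(e),\\ c^{\rm out}&\text{if }k>\tau(e).\end{cases}$$
At a given position, these words use at most eight symbols $c^{\rm in},c^{\rm out}$, six vertices and four edges. So they can be regarded as cells when $d\ge18$. Let $X$ be the set of these cells.

We show that $X$ is a face. Given any cell, count the edges of $C_n$ on which its pair of symbols agrees with no word of $X$. This count is a nonnegative function in $\mathcal L$, and it vanishes on $X$.

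Conversely, suppose that the count is zero. The cell starts with a run of some $c^{\rm in}$ and changes to a vertex $v$ at position $\tau(v)$. It changes to an edge $e\ni v$ at position $\tau(e)$, and it ends with a run of some $c'^{\,\rm out}$ with $e\in E_{c'}$. The edge from the last position to the first forces $c'=c$. Hence the cell lies in $X$.

An integer function $u(c,v,e)$ on $X$ is a move if and only if all the line sums vanish:
$$\sum_eu(c,v,e)=0,\qquad\sum_cu(c,v,e)=0,\qquad\sum_vu(c,v,e)=0.\tag{2}$$
Indeed, these are the marginals of the pairs $(c^{\rm in},v)$, $(v,e)$ and $(e,c^{\rm out})$. The marginals of the remaining pairs $(c^{\rm in},c^{\rm in})$, $(v,v)$, $(c^{\rm out},c^{\rm out})$ and $(c^{\rm out},c^{\rm in})$ are sums of them.

Interpret $u(c,v,e)$ as the flow of $\phi_c$ out of $v$ along $e$. Then (2) says exactly that the $\phi_c$ are circulations on the sets $E_c$ with sum zero. Each $\lambda_j$ is the value of $u$ on a single cell. Lemma 5 now gives $\mu_d(C_n)\ge F_m$. ∎

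## 6. Upper bounds for sparse graphs

Fix a tree decomposition of $G$ with bags $V_s$, and let $Q=\max_sd^{|V_s|}$. A *system* is a family $b=(b_s)$ of integer functions on the sets $[d]^{V_s}$ such that adjacent bags have equal marginals on their intersection. All the $b_s$ have the same sum, which we call the *size* of $b$. The bag marginals of a table form a nonnegative system. By (K2), every nonnegative system arises in this way.

Let $A$ be the matrix of the equations saying that a family $(b_s)$ is a system and that its vertex and edge marginals vanish. Each marginal is computed in one bag containing that vertex or edge. The entries of $A$ are $0$ and $\pm1$, and each row involves one bag or two adjacent bags.

**Lemma 10.** Suppose that for every Graver element $\gamma$ of $A$ and every system $b\ge\gamma^-$, there is a system $c$ of size at most $D$ with $\gamma^-\le c\le b$. Then $\mu_d(G)\le\max\{2,D\}$.

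*Proof.* Take two tables with the same vertex and edge marginals. By (K1), their systems are joined through nonnegative systems by steps $b\to b+\gamma$, where $\gamma$ is a Graver element.

For one such step, choose $c$ as in the hypothesis. Realize the nonnegative systems $c$, $c+\gamma$ and $b-c$ by tables $v$, $v'$ and $w$. Then $v+w$ and $v'+w$ have systems $b$ and $b+\gamma$, and they differ by a move of degree at most $D$. Tables with the same system are connected by moves of degree two, by (K2). ∎

*Proof of Theorem 3(b).* Use a decomposition with at most $n$ bags and $Q\le d^{k+1}$. The matrix $A$ has at most $nQ$ columns and at most $2Q$ nonzero entries in each row. By Hadamard's inequality its minors are at most $(2Q)^{nQ/2}$. So (K1) gives $\|\gamma\|_1\le2^{O(n)}$ for every Graver element $\gamma$.

Given $b\ge\gamma^-$, realize $b$ by a table, viewed as a multiset of cells. For each bag $s$ and each $\sigma\in[d]^{V_s}$, mark $\gamma_s^-(\sigma)$ members that restrict to $\sigma$. The members marked at least once have a system $c$ with $\gamma^-\le c\le b$ and size at most $\|\gamma\|_1$. Apply Lemma 10. ∎

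*Proof of Theorem 4(b).* By (K3) we may assume that $G$ is 2-connected. By a theorem of Dirac [8], a 2-connected graph with no cycle longer than $\ell$ has no path with more than $h=\ell^2$ vertices.

Take a depth-first search tree of $G$. It has at most $h$ levels, with the root on level $1$. Let $V_s$ be the vertex set of the path from the root to $s$. This is a tree decomposition with $Q\le d^h$.

Replace each node of the tree by a path through its columns of $A$. This shows that the graph in (K4) has treedepth at most $hQ$. Hence there is an integer $C=C(d,\ell)$ with $\|\gamma\|_\infty\le C$ for all Graver elements $\gamma$.

Put $C_j=CQ^{h-j}$. Given a nonnegative system $b$, we construct a system $c$ such that, entrywise,
$$\min\{b_s,C_j\}\le c_s\le b_s\qquad\text{for every }s\text{ on level }j.\tag{3}$$
At the root take $c_s=\min\{b_s,C_1\}$.

Suppose that $c_s$ has been chosen on level $j$, and let $s'$ be a child of $s$. Fix an assignment $\sigma$ on $V_s\cap V_{s'}$. Write $b(\sigma)$ and $c(\sigma)$ for the corresponding marginals of $b_s$ and $c_s$. Summing (3) gives
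$$\min\{b(\sigma),C_j\}\le c(\sigma)\le b(\sigma).$$
Over the assignments on $V_{s'}$ that extend $\sigma$, the lower bounds $\min\{b_{s'},C_{j+1}\}$ sum to at most
$$\min\{b(\sigma),QC_{j+1}\}=\min\{b(\sigma),C_j\}.$$
The upper bounds $b_{s'}$ sum to $b(\sigma)$. So we can choose integer values of $c_{s'}$ between these bounds with sum $c(\sigma)$. Doing this for every $\sigma$ completes the inductive step.

The system $c$ has size at most $QC_1=CQ^h$. If $b\ge\gamma^-$, then $c\ge\min\{b,C\}\ge\gamma^-$. Lemma 10 gives $\mu_d(G)\le\max\{2,Cd^{h^2}\}$. ∎

If a subgraph-closed class has members with arbitrarily long cycles, then it contains $C_n$ for arbitrarily large $n$. Parts (a) and (b) therefore give the dichotomy in Theorem 4.

The proofs in this section also apply when the fixed marginals are arbitrary cliques of $G$ and each variable has at most $d$ states, because every clique lies in a bag. The glued graphs of [11] have bounded cycle lengths, so this extends the boundedness theorem for Markov random fields proved there.

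## 7. What remains open

The constant $18$ in Theorem 4 has not been optimized. The dichotomy fails for $d=2$ by [16], and I do not know which minor-closed classes have bounded binary Markov width. The conjecture that cut ideals of $K_5$-minor-free graphs are generated in degree at most four [22, Conjecture 3.6] is not settled here, since the graphs $\widehat{G_m}$ have $K_5$ minors.
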